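\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diff}[2]{{\rm Diff}_{#1}(\C^{#2},0)}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{{\mathcal L}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The radius of conjugation]{The radius of conjugation for unfoldings of resonant diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37F46; Secondary: 37G05, 37G10, 37F75}
\maketitle

\section*{Abstract}
We determine on how large a disc the fibers of two unfoldings of parabolic germs must be conjugated for the unfoldings themselves to be conjugated. The criterion holds for any number of parameters and assumes nothing about the fixed points. For one parameter $x$ and codimension $\nu$, the largest radius of conjugation is either bounded below, or asymptotic to a multiple of $|\ln |x||^{-1/\nu}$, or at most comparable with the size of the set of fixed points. The proofs rest on a convergent and essentially unique normal form that is holomorphic in the parameters.

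\section{Introduction}
This paper studies when the analytic conjugacy of two unfoldings can be detected fiber by fiber. Let $\diff{p}{n+1}$ be the group of germs of biholomorphism of the form
\[ \varphi(x,y)=(x,\varphi_x(y)), \qquad x\in\C^n,\ y\in\C . \]
We write $\varphi_1\sim\varphi_2$ for conjugacy in this group. The subset $\diff{p1}{n+1}$ is defined by the condition $\varphi_0(y)=y+\alpha y^{\nu+1}+\cdots$, where $\alpha=\alpha(\varphi)\neq0$ and $\nu=\nu(\varphi)\geq1$.

Let $\varphi_1,\varphi_2\in\diff{p1}{n+1}$ and fix a small $\epsilon>0$. For $0<r\leq\epsilon$, an {\it $r$-conjugation at $x$} is an injective holomorphic mapping $\kappa:B(0,r)\to B(0,\epsilon)$ such that $\kappa\circ\varphi_{1,x}=\varphi_{2,x}\circ\kappa$ wherever the left hand side is defined. Let $R(x)$ be the supremum of the radii $r$ for which there is one, with $R(x)=0$ if there is none. Let $\rho(x)$ be the largest modulus of a fixed point of $\varphi_{1,x}$ or $\varphi_{2,x}$ in $B(0,\epsilon)$. It is bounded by a positive power of $\|x\|$. An {\it arc} is a non-constant holomorphic germ $(\C,0)\to(\C^n,0)$.

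\begin{main}
Let $\varphi_1,\varphi_2\in\diff{p1}{n+1}$, $\nu=\nu(\varphi_1)$ and $\alpha=\alpha(\varphi_1)$.

{\rm (A)} We have $\varphi_1\sim\varphi_2$ if and only if
\begin{equation}\label{equ:arc}
\limsup_{z\to0}\ R(\gamma(z))^{\nu}\,|\ln|z||=\infty\quad\text{for every arc }\gamma .
\end{equation}
In particular it is enough that $R(x)^\nu|\ln\|x\||\to\infty$ when $x\to0$.

{\rm (B)} If $n=1$ then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\varphi_1\sim\varphi_2$, and $R$ is bounded below by a positive constant near $0$.
\item[(b)] There is a rational number $\ell>0$ such that
\[ \lim_{x\to0}R(x)^\nu\,|\ln|x||=\frac{2\pi\ell}{\nu|\alpha|} . \]
\item[(c)] There is $C>0$ such that $R(x)\leq C\rho(x)$ for all small $x\neq0$.
\end{itemize}
\end{main}

Every positive rational $\ell$ occurs in (b). Arcs cannot be replaced by lines in (A), and $C\rho$ cannot be replaced by $o(\rho)$ in (c). We do not determine the best constant $C$. Part (A) extends to unfoldings of all non-periodic resonant germs (corollary \ref{cor:res}).

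The starting point is the main theorem of Rib\'on \cite{R08}. It gives $\varphi_1\sim\varphi_2$ when $n=1$, the two unfoldings have the same fixed points, and every fiber $x\neq0$ admits an $r$-conjugation fixing them, with $r$ independent of $x$. An example in that paper shows that radii of order $|\ln|x||^{-1/\nu}$ are not enough. Later, in the same setting, Rib\'on used multisummability in $x$ to show that a sequence of parameters suffices, and that the radii may tend to zero if they do so more slowly than in the example \cite[theorem 7.3]{R10}. Thus for $n=1$ part (A) is due to him, except that we remove the hypotheses on fixed points (see remark \ref{rem:fix}). Our contributions are part (A) for $n\geq2$ and part (B). The latter covers all the radii between $C\rho(x)$ and the logarithmic threshold, and gives the exact behavior at the threshold. For instance, conjugations of radius $r_k\gg\rho(x_k)$ along one sequence $x_k\to0$, $x_k\neq0$, force conjugations of logarithmic radius at all small $x\neq0$.

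There is also an isolated zeros theorem in several parameters. We call $E\subset\C^n$ {\it thick} if no non-zero element of $\C\{x\}$ vanishes on the germ of $E$ at $0$.

\begin{teo}\label{teo:thick}
Let $\varphi_1,\varphi_2\in\diff{p1}{n+1}$. Suppose that $\varphi_{1,0}$ is not the time one map of a holomorphic vector field, and that $R(x)^{\nu(\varphi_1)}|\ln\|x\||\to\infty$ when $x\to0$ in a thick set. Then $\varphi_1\sim\varphi_2$.
\end{teo}

The invariants of Marde\v{s}i\'c--Roussarie--Rousseau \cite{MRR} and Rib\'on \cite{R08}, and those of Rousseau \cite{Ro15} for generic $\nu$-parameter families, come from Fatou coordinates. They are defined on sectorial regions of the parameter space. We use instead invariants that are holomorphic in a full neighborhood of $x=0$. Consider
\begin{equation}\label{equ:nf}
N_x(y,s)=y^{\nu+1}+\sum_{m=0}^{\nu-1}\varepsilon_m(x)y^m+\mu(x)y^{2\nu+1}
+\sum_{l\in M\Z\setminus\{0\}}\ \sum_{m=|l|}^{|l|+\nu-1}A_{m,l}(x)y^me^{ls}.
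\end{equation}
Given $a_0,\delta_0>0$, we call $N$ a {\it normal family of level $M$} if $M\geq1/\delta_0$ is an integer, $\varepsilon_m(0)=0$ for all $m$, and $N-y^{\nu+1}$ is holomorphic and bounded by $\delta_0$ for $x$ near $0$, $|y|<e^{a_0}$ and $|\re s|<a_0$. Integrating $dy/ds=N_x(y,s)$ from $s=0$ to $s=2\pi i/M$ defines an element of $\diff{p1}{n+1}$, the {\it holonomy} of $N$.

\begin{teo}\label{teo:nf}
For every $\nu\geq1$ there exist $a_0,\delta_0>0$ such that:
\begin{enumerate}
\item Every $\varphi\in\diff{p1}{n+1}$ with $\nu(\varphi)=\nu$ is conjugated, for every large $M$, to the holonomy of a normal family of level $M$.
\item Two normal families $N_1,N_2$ of the same level have conjugated holonomies if and only if $N_{1,x}(y,s)=\omega^{-1}N_{2,x}(\omega y,s+c(x))$, as series, for some $c\in\C\{x\}$ and some $\omega$ with $\omega^\nu=1$.
\end{enumerate}
\end{teo}

The coefficients in (\ref{equ:nf}) are subject to no compatibility condition. For generic families with $\nu=1$ the moduli space was found by Christopher and Rousseau \cite{CR}; for $\nu>1$ its determination is stated as open in \cite{RT,Ro23}. Theorem \ref{teo:nf} describes the conjugacy classes by normal forms. It does not characterize the realizable unfolded \'Ecalle--Voronin invariants.

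The closest earlier normal forms are those of Rousseau and Teyssier \cite{RT} for unfoldings of saddle-nodes with an analytic center manifold, which extend work of Loray \cite{Lo} and Sch\"afke--Teyssier \cite{ST}. Formula (\ref{equ:nf}) is a two-sided analogue of theirs, and its autonomous part is a form of Kostov's versal family \cite{Ko}. The level plays a role similar to \'Ecalle's twist \cite{Ec}, used by Teyssier \cite{Te} for a single parabolic germ. Our division in weighted $\ell^1$ norms follows a classical method (see \cite{Gr}). Including a map close to the identity in an analytic periodic flow is also a classical idea (see \cite{KP}). From \cite{R08} we borrow the translation of time by $\ln x$ in a suspension, the use of Koebe's theorem, the comparison of quotients of invariants and the reduction of the resonant case.

The paper is organized as follows. Section \ref{sec:per} normalizes periodic equations close to $dy/ds=y^{\nu+1}$, with estimates independent of the level. Section \ref{sec:sus} attaches an equation of level $M$ to a diffeomorphism observed at the scale $M^{-1/\nu}$. In section \ref{sec:inv} a conjugation on a very small disc identifies the normal forms of very high level, and we carry this identification down to a fixed level. The theorems are proved in section \ref{sec:app}, and section \ref{sec:opt} contains the examples.

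\section{Notations and definitions}\label{sec:not}
We choose $\epsilon$ so that, for $j\in\{1,2\}$, the map $\varphi_j$ is holomorphic near $\{0\}\times\overline B(0,\epsilon)$ and $0$ is the only fixed point of $\varphi_{j,0}$ in $\overline B(0,\epsilon)$. Then
\begin{equation}\label{equ:wei}
\varphi_{j,x}(y)-y=V_j(x,y)P_j(x,y),
\end{equation}
where $P_j$ is a Weierstrass polynomial of degree $\nu(\varphi_j)+1$ and $V_j$ has no zeros near $\{0\}\times\overline B(0,\epsilon)$. We say that $\varphi$ is {\it normalized} if $\alpha(\varphi)=2\pi i$. We can normalize $\varphi_1$ and $\varphi_2$ by linear changes of $y$. This multiplies $r^\nu$ by $|\alpha(\varphi_1)|/2\pi$ for every $r$-conjugation and changes $\rho$ by a bounded factor. It also changes $\epsilon$, whose value plays no role.

Fix $\nu\geq1$ and let $X=y^{\nu+1}\partial/\partial y$, so that $\exp(cX)(y)=y(1-\nu cy^\nu)^{-1/\nu}$. A {\it series of level $M$} is an expression
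\[ u=\sum_{(m,l)\in\Lambda_M}u_{m,l}\,y^me^{ls},\qquad\Lambda_M=\Z_{\geq0}\times M\Z . \]
We write $u\in(y^d)$ if $u_{m,l}=0$ for $m<d$. For $c\in\C$ and $\omega^\nu=1$ we define, coefficient by coefficient,
\[ T_cu=u(y,s+c),\qquad S_\omega u=\omega^{-1}u(\omega y,s). \]
A {\it normal form of level $M$} is a series $y^{\nu+1}+v$ with $v$ supported in
\[ \Gamma_M=\{(m,0):m<\nu\text{ or }m=2\nu+1\}\cup\{(m,l)\in\Lambda_M:l\neq0,\ |l|\leq m<|l|+\nu\}. \]

For $0<a\leq1$ and a compact real interval $I$, put $I(l)=\max_{t\in I}lt$ and
\[ D(a,I)=\{(y,s):|y|<e^a,\ {\rm dist}(\re s,I)<a\}. \]
We identify a holomorphic function on $D(a,I)$ of period $2\pi i/M$ in $s$ with its series, and denote its supremum norm by $|u|_{a,I}$. We omit $I$ if $I=\{0\}$, and we use $|u|_a$ also for functions of $y$ alone. Cauchy's inequalities read
\begin{equation}\label{equ:cau}
|u_{m,l}|\leq|u|_{a,I}\,e^{-a(m+|l|)-I(l)} .
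\end{equation}
In sections \ref{sec:not} to \ref{sec:inv} the letters $C$ and $\delta$ denote positive constants that depend only on $\nu$ and on $a$ (or on the number $\theta$ below). They never depend on the level or on $I$. Applying (\ref{equ:cau}) to $u$ and to $T_cu$ we obtain
\begin{equation}\label{equ:strip}
|u|_{a/2,I}\leq C\max(|u|_a,|T_cu|_a)\quad\text{if $I$ has endpoints $0$ and $\re c$.}
\end{equation}

Given $F$ of level $M$, let $\Phi_F^{s,s'}$ be the transport of the equation $dy/ds=F(y,s)$ along the segment from $s$ to $s'$, and let $\hol F=\Phi_F^{0,2\pi i/M}$. A function $h$ of level $M$ {\it transforms $N$ into $F$} if
\[ \partial_sh+N\,\partial_yh=F(h,s). \]
In that case $h(\cdot,0)\circ\hol N=\hol F\circ h(\cdot,0)$; we say that $h(\cdot,0)$ conjugates $\hol N$ to $\hol F$. Such identities are required near $y=0$ and are extended by analytic continuation.

\section{Normal forms of periodic equations}\label{sec:per}
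The function $h=y+u$ transforms $y^{\nu+1}+v$ into $y^{\nu+1}+g$ if and only if
\begin{equation}\label{equ:hom}
\cL u+v=g(y+u,s)-v\,\partial_yu+K(u),
\end{equation}
where $K(u)=(y+u)^{\nu+1}-y^{\nu+1}-(\nu+1)y^\nu u$ and $\cL=\partial_s+y^{\nu+1}\partial_y-(\nu+1)y^\nu$. We have
\begin{equation}\label{equ:L}
\cL(y^me^{ls})=l\,y^me^{ls}+(m-\nu-1)\,y^{m+\nu}e^{ls}.
\end{equation}

\subsection{A division lemma}
Let $0<\theta\leq1$ and $\beta=e^{-\nu}/4$. We solve (\ref{equ:hom}) in two settings, each given by a weight $w$ and two sets $U,\Gamma\subset\Lambda_M$.
\begin{itemize}
\item[(I)] $w(m,l)=e^{\theta m}$, \ $U=\{m<\beta|l|\}$, \ $\Gamma=\{m\geq\beta|l|\}$.
\item[(II)] $w(m,l)=e^{\theta\max(m,\,2|l|-m)+I(l)}$, \ $U=\Lambda_M\setminus\{(\nu+1,0)\}$, \ $\Gamma=\Gamma_M$.
\end{itemize}
The weight in (II) has a corner along $m=|l|$. Its purpose is to make one of the two terms of (\ref{equ:L}) dominant on each side. We define
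\[ \|u\|=\sum|u_{m,l}|w,\quad\|u\|_1=\sum(1+m+|l|)|u_{m,l}|w,\quad\|u\|_+=\sum e^{\theta m}|u_{m,l}|w, \]
where $w=w(m,l)$. Since $\ln w$ is a maximum of linear forms, $\|\cdot\|$ is a Banach algebra norm. Moreover $e^{-1}\leq w(m+1,l)/w(m,l)\leq e$. Hence $\|\partial_yu\|$ and $\|\cL u\|$ are at most $C\|u\|_1$. Let ${\mathcal B}$ be the Banach space of pairs $(u,v)$, with $u$ supported in $U$ and $v$ in $\Gamma$, normed by $\|u\|_1+\|v\|$.

\begin{lem}\label{lem:div}
In both settings, if $M\geq1/\delta$ then every $f$ with $\|f\|<\infty$ equals $\cL u+v$ for a unique $(u,v)\in{\mathcal B}$, and $\|u\|_1+\|v\|\leq C\|f\|$. If $f\in(y^{\nu+1})$ then $u\in(y)$ and $v\in(y^{\nu+1})$.
\end{lem}
\begin{proof}
We can suppose $M>\nu+1$. Let $\Pi$ be the projection that deletes the monomials of $\Gamma$. In setting (I) let $\cL_0(y^me^{ls})$ be the first term of (\ref{equ:L}). In setting (II) let it be the first term if $m<|l|$ and the second one if $m\geq|l|$. In both cases $\cL_0$ is, up to non-zero factors, a bijection from the monomials of $U$ onto those of $\Lambda_M\setminus\Gamma$. The modulus of each factor is comparable with $1+m+|l|$. Therefore $C^{-1}\|u\|_1\leq\|\cL_0u\|\leq C\|u\|_1$ for $u$ supported in $U$.

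We claim that $\|\Pi(\cL-\cL_0)u\|\leq e^{-\theta/2}\|\cL_0u\|$ for such $u$ if $M$ is large. It is enough to bound the quotient of these two norms when $u=y^me^{ls}$. In setting (I) it is at most $e^\nu(\beta+(\nu+1)/M)\leq1/2$. In setting (II) it vanishes if $l=0$, and for $l\neq0$ there are three cases.
\begin{itemize}
\item If $m\geq|l|$ it is at most $\frac{|l|}{m-\nu-1}e^{-\nu\theta}\leq\frac{M}{M-\nu-1}e^{-\nu\theta}$.
\item If $|l|-\nu\leq m<|l|$ it vanishes, because $(m+\nu,l)\in\Gamma$.
\item If $m<|l|-\nu$ it equals $\frac{|m-\nu-1|}{|l|}e^{-\nu\theta}\leq e^{-\nu\theta}$.
\end{itemize}
This proves the claim. A Neumann series now solves $\Pi\cL u=\Pi f$ uniquely, with the required bound, and we must take $v=f-\cL u$.

Finally, if a monomial of $U$ has its image by $\cL_0$ in $(y^{\nu+1})$, then it belongs to $(y)$ and its image by $\cL$ belongs to $(y^{\nu+1})$. Applying this to each term of the Neumann series gives the last assertion.
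\end{proof}

\begin{lem}\label{lem:fix}
In both settings there is $\delta'>0$, depending only on $\nu$ and $\theta$, such that for $M\geq1/\delta$ and $\|g\|_+\leq\delta$ equation (\ref{equ:hom}) has a unique solution in the closed ball of radius $\delta'$ of ${\mathcal B}$. This solution has norm at most $C\|g\|_+$ and is holomorphic in $g$. If $g\in(y^{\nu+1})$ then $u\in(y)$ and $v\in(y^{\nu+1})$.
\end{lem}
\begin{proof}
The binomial formula gives $\|(y+u)^me^{ls}\|\leq w(m,l)(1+e\|u\|)^m$. So $u\mapsto g(y+u,s)$ is holomorphic and bounded by $\|g\|_+$ for $\|u\|<\theta/e$. By Cauchy's inequality it is $C\|g\|_+$-Lipschitz on the ball of half that radius. The other terms on the right of (\ref{equ:hom}) form a continuous polynomial on ${\mathcal B}$ without constant or linear part. Thus on the ball of radius $\delta'$ the right hand side is bounded by $\|g\|_++C\delta'^2$ and is $C(\|g\|_++\delta')$-Lipschitz.

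Compose it with the operator $f\mapsto(u,v)$ of lemma \ref{lem:div}. Choosing first $\delta'$ and then $\delta$ small, we get a $1/2$-contraction of the ball. The iterates of $0$ are holomorphic in $g$ and converge uniformly to the fixed point, whose norm is at most $C\|g\|_+$. If $g\in(y^{\nu+1})$, the conditions $u\in(y)$, $v\in(y^{\nu+1})$ are preserved by the iteration.
\end{proof}

\subsection{Existence and rigidity}
\begin{pro}\label{pro:nor}
Let $0<a\leq1$. Let $F$ be of level $M\geq1/\delta$ and suppose that $\eta=|F-y^{\nu+1}|_{a,I}\leq\delta$.
\begin{enumerate}
\item There exist a normal form $N$ and a function $h$ transforming $N$ into $F$ such that $|N-y^{\nu+1}|_{a/8,I}+|h-y|_{a/8,I}\leq C\eta$. They depend holomorphically on $F$. If $F\in(y^{\nu+1})$ then $N\in(y^{\nu+1})$ and $h\in(y)$.
\item Suppose that $I=\{0\}$, that $F$ and $N$ are normal forms and that $h$ transforms $N$ into $F$. If $|N-y^{\nu+1}|_a\leq\delta$, $|h-y|_a\leq\delta$ and $h_{\nu+1,0}=0$ then $N=F$.
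\end{enumerate}
\end{pro}
\begin{proof}
We use setting (II) with $\theta=a/4$. We have $\|u\|_1+\|u\|_+\leq C|u|_{a,I}$ by (\ref{equ:cau}). We also have $|u|_{a/8,I}\leq\|u\|$, since $m+|l|\leq2\max(m,2|l|-m)$. Hence (1) follows from lemma \ref{lem:fix}. In (2) both $(h-y,N-y^{\nu+1})$ and $(0,F-y^{\nu+1})$ are small solutions of (\ref{equ:hom}) in ${\mathcal B}$, so they coincide.
\end{proof}

\begin{pro}\label{pro:rig}
Let $0<a\leq1$. There is $b=b(\nu,a)>0$ with the following property. Let $N_1,N_2$ be normal forms of level $M\geq1/\delta$ and let $\kappa$ conjugate $\hol N_1$ to $\hol N_2$. Suppose that, for some $|c_0|\leq b$ and $0<\eta\leq\delta$,
\[ |N_j-y^{\nu+1}|_a\leq\eta\ \ (j=1,2),\qquad|\kappa-\exp(c_0X)|_a\leq\eta . \]
Then $N_1=T_cN_2$ for some $c$ with $|c+c_0|\leq C\eta$.
\end{pro}
\begin{proof}
Choose $b\leq a/10$ so that for $|z|\leq10b$ the map $\exp(zX)$ is holomorphic in $B(0,e^{2a})$ and sends $B(0,e^{a/4})$ into $B(0,e^{a/2})$. For $|y|<e^b$, $|s|<2b$ and $|c+c_0|\leq b$ consider
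\[ h^c(y,s)=\Phi_{N_2}^{0,s+c}\circ\kappa\circ\Phi_{N_1}^{s,0}(y). \]
By Gronwall's inequality this function is well defined and
\[ |h^c-\exp((c+c_0)X)|\leq C\eta . \]
It is holomorphic in $(c,y,s)$ and maps solutions of $N_1$ to solutions of $T_cN_2$. We can suppose $2\pi/M<b$. Replacing $s$ with $s+2\pi i/M$ amounts to replacing $\kappa$ with $\hol N_2\circ\kappa\circ(\hol N_1)^{-1}=\kappa$. Thus $h^c$ extends to a function of level $M$ on $D(b)$ that transforms $N_1$ into $T_cN_2$.

The coefficient $h^c_{\nu+1,0}$ is holomorphic in $c$ and differs from $c+c_0$ by at most $C\eta$. By Rouch\'e's theorem it vanishes at some $c$ with $|c+c_0|\leq2C\eta$. For this $c$ we have $|h^c-y|_b=O(\eta)$ and $|T_cN_2-y^{\nu+1}|_b\leq\eta$. We conclude by proposition \ref{pro:nor}(2), with $b$ in place of $a$.
\end{proof}

\section{Suspension of a diffeomorphism}\label{sec:sus}
For a holomorphic map $\phi$ in one variable we put $\phi^{[M]}(y)=M^{1/\nu}\phi(M^{-1/\nu}y)$ and
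\[ \Delta_M(\phi,a)=\frac1M+\Big|\frac{M}{2\pi i}(\phi^{[M]}-y)-y^{\nu+1}\Big|_a . \]
An {\it $(M,a,\eta)$-model} of $\phi$ is a pair $(N,\tau)$, where $N$ is a normal form of level $M$, the map $\tau$ conjugates $\hol N$ to $\phi^{[M]}$, and $|N-y^{\nu+1}|_a$ and $|\tau-y|_a$ are at most $\eta$.

\begin{pro}\label{pro:sus}
Let $0<a\leq1$ and $a'=\beta a/64$. If $\Delta=\Delta_M(\phi,a)\leq\delta$ then $\phi$ has an $(M,a',C\Delta)$-model $(N,\tau)$, which depends holomorphically on $\phi$. If $\phi-y\in(y^{\nu+1})$ then $N\in(y^{\nu+1})$ and $\tau(0)=0$.
\end{pro}
\begin{proof}
We first construct a suspension that is only smooth in time. Let $\varpi=2\pi i/M$ and $G=\exp(-\varpi X)\circ\phi^{[M]}$. Then $|G-y|_a\leq C\Delta/M$. Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Put
\[ G_t=y+\chi(t)(G-y),\qquad\Psi_t=\exp(t\varpi X)\circ G_t . \]
We have $\Psi_0=Id$ and $\Psi_1=\phi^{[M]}$. Each $\Psi_t$ is $O(1/M)$-close to the identity, so it has an inverse near $\overline B(0,e^{3a/4})$. Moreover $\partial_t\Psi_t=\varpi(\Psi_t^{\nu+1}+g(\Psi_t,t\varpi))$, where
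\[ g(\cdot,t\varpi)=\varpi^{-1}\chi'(t)\,\big[(\exp(t\varpi X)'\circ G_t)\,(G-y)\big]\circ\Psi_t^{-1}. \]
The function $g$ vanishes near $t=0$ and $t=1$, and we extend it periodically to all imaginary $s$. Then $\hol(y^{\nu+1}+g)=\phi^{[M]}$. By Cauchy's inequalities $g$ and its first two derivatives in $t$ are bounded by $C\Delta$ for $|y|\leq e^{3a/4}$. Hence
\[ |g_{m,l}|\leq C\Delta\,e^{-3am/4}(1+|l|/M)^{-2}, \]
and $\|g\|_+\leq C\Delta$ in setting (I) with $\theta=a/4$.

Let $(u,v)$ be given by lemma \ref{lem:fix} and let $F=y^{\nu+1}+v$. The function $u$ is periodic and $C^1$ on $B(0,e^\theta)\times i{\mathbb R}$, and (\ref{equ:hom}) holds there. Therefore $\tau^0=y+u(y,0)$ conjugates $\hol F$ to $\phi^{[M]}$. On the support of $v$ we have $\beta a(m+|l|)/8\leq\theta m$. So $F$ is holomorphic in $s$ as well, and $|v|_{\beta a/8}\leq\|v\|\leq C\Delta$. We apply proposition \ref{pro:nor}(1) to $F$ and put $\tau=\tau^0\circ h(\cdot,0)$.

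Every step is holomorphic in $\phi$. If $\phi-y\in(y^{\nu+1})$ then $g\in(y^{\nu+1})$, and the last assertion follows from lemma \ref{lem:fix} and proposition \ref{pro:nor}.
\end{proof}

\section{Defining the analytic invariants}\label{sec:inv}
\subsection{Changing the level}
It is essential that $c$ is arbitrary in the next lemma. This is the reason for allowing arbitrary intervals $I$ in section \ref{sec:per}.

\begin{lem}\label{lem:lev}
Let $0<a\leq1$ and $0<\eta\leq\delta$. Let $L\geq L'\geq1/\delta$ be integers with $\lambda=(L'/L)^{1/\nu}\geq e^{-a/4}$. For $j\in\{1,2\}$ let $(N_j,\tau_j)$ be an $(L,a,\eta)$-model and $(\tilde N_j,\tilde\tau_j)$ an $(L',a,\eta)$-model of a map $\phi_j$. If $N_1=T_cN_2$ then $\tilde N_1=T_{\tilde c}\tilde N_2$ for some $\tilde c$ with $|L'\tilde c-Lc|\leq C\eta L$.
\end{lem}
\begin{proof}
Let $F_j(y,s)=\lambda^{\nu+1}N_j(y/\lambda,\lambda^\nu s)$ and $c'=Lc/L'$. The series $F_j$ have level $L'$ and $F_1=T_{c'}F_2$. The map $\hat\tau_j(y)=\lambda\tau_j(y/\lambda)$ conjugates $\hol F_j$ to $\phi_j^{[L']}$.

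Let $I$ have endpoints $0$ and $\re c'$. By (\ref{equ:strip}) we have $|F_2-y^{\nu+1}|_{a/4,I}\leq C\eta$. Proposition \ref{pro:nor}(1) provides a normal form $N$ of level $L'$ and a function $h$ transforming $N$ into $F_2$. On $D(a/32,I)$ they are $C\eta$-close to $y^{\nu+1}$ and $y$ respectively. Note that $T_{c'}h$ transforms $T_{c'}N$ into $F_1$. Thus the maps
\[ \tilde\tau_2^{-1}\circ\hat\tau_2\circ h(\cdot,0)\qquad\text{and}\qquad\tilde\tau_1^{-1}\circ\hat\tau_1\circ h(\cdot,c') \]
conjugate $\hol N$ to $\hol\tilde N_2$ and $\hol T_{c'}N$ to $\hol\tilde N_1$ respectively. Both are $C\eta$-close to the identity on $B(0,e^{a/32})$. By proposition \ref{pro:rig} we get $N=T_{c_2}\tilde N_2$ and $T_{c'}N=T_{c_1}\tilde N_1$ with $|c_1|,|c_2|\leq C\eta$. We take $\tilde c=c'+c_2-c_1$.
\end{proof}

\subsection{Presentations of an unfolding}
Let $a_0=\beta/64$, $a_1=a_0/2$ and $a_2=\beta a_1/64$. We fix $\delta_0>0$ so small that the finitely many smallness conditions used below hold. They depend only on $\nu$.

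Let $\varphi\in\diff{p1}{n+1}$ be normalized, with $\nu(\varphi)=\nu$. A {\it presentation of level $M\geq1/\delta_0$} of $\varphi$ is a holomorphic family $(N_x,\tau_x)$ of $(M,a_0,\delta_0)$-models of $\varphi_x$, defined for $x$ near $0$, with $N_0\in(y^{\nu+1})$ and $\tau_0(0)=0$. Then $N$ is a normal family and $N_0=y^{\nu+1}+O(y^{\nu+2})$. The maps $\hol N_0$ and $\varphi_0^{[M]}$ have the same coefficient of $y^{\nu+1}$, so $\tau_0'(0)^\nu=1$. As $\delta_0$ is small, $\tau_0'(0)=1$.

We have $\Delta_M(\varphi_0,1)\to0$ when $M\to\infty$, and $\Delta_M(\varphi_x,1)$ is continuous in $x$. So proposition \ref{pro:sus} gives presentations of every large level. {\it This proves theorem \ref{teo:nf}(1).} Conversely, every normal family $N$, with $\tau_x=Id$, is a presentation of the unfolding defined by $\varphi_x^{[M]}=\hol N_x$.

\begin{lem}\label{lem:del}
Suppose that $\varphi$ has a presentation of level $M$. There is $C_\varphi>0$ such that, if $x$ is small, $L\geq M$ and the fixed points of $\varphi_x$ near $0$ have modulus at most $\rho\leq L^{-1/\nu}$, then
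\[ \Delta_L(\varphi_x,a_1)\leq C\delta_0(M/L)^{1/\nu}+C_\varphi(\|x\|+L^{1/\nu}\rho). \]
\end{lem}
\begin{proof}
The formula $\varphi_x^{[M]}=\tau_x\circ\hol N_x\circ\tau_x^{-1}$ shows that $\varphi_x^{[M]}$ is holomorphic near $\overline B(0,e^{a_1})$ and that $\Delta_M(\varphi_0,a_1)\leq C\delta_0$. Write $\varphi_x-y=VP$ as in (\ref{equ:wei}). Then
\[ \frac{L}{2\pi i}(\varphi_x^{[L]}-y)=\frac{V(x,L^{-1/\nu}y)}{2\pi i}\prod_{P(x,p)=0}(y-L^{1/\nu}p), \]
the roots being counted with multiplicity. This differs from its value at $x=0$ by at most $C_\varphi(\|x\|+L^{1/\nu}\rho)$. Since $V(0,0)=2\pi i$, Schwarz's lemma gives $\Delta_L(\varphi_0,a_1)\leq(M/L)^{1/\nu}\Delta_M(\varphi_0,a_1)$.
\end{proof}

\subsection{Conjugations on small discs}
Let $\varphi_1,\varphi_2\in\diff{p1}{n+1}$ be normalized and let $\nu=\nu(\varphi_1)$. A sequence of $r_k$-conjugations $\kappa_k$ at parameters $x_k$ is {\it admissible} if $x_k\to0$, $r_k\to0$ and $\rho(x_k)/r_k\to0$.

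\begin{lem}\label{lem:lim}
If there is an admissible sequence then $\nu(\varphi_2)=\nu$. Moreover a subsequence of $\kappa_k(r_ky)/r_k$ converges locally uniformly in $B(0,1)$ to $\omega\exp(c_*X)$, where $\omega^\nu=1$ and $\nu|c_*|\leq1$.
\end{lem}
\begin{proof}
Let $p_0,\dots,p_\nu$ be the roots of $P_1(x_k,\cdot)$. Conjugations preserve fixed points and their multiplicities. Hence
\[ P_2(x_k,y)=Q_k(y)\,(y-\kappa_k(p_0))\cdots(y-\kappa_k(p_\nu)) \]
for a monic polynomial $Q_k$. Put
\[ \lambda_k=\kappa_k'(p_0),\qquad H_k(y)=\frac{\kappa_k(r_ky)-\kappa_k(p_0)}{\lambda_kr_k}. \]
The map $H_k$ is injective in $B(0,1)$. It has value $0$ and derivative $1$ at $p_0/r_k$, which tends to $0$. By Koebe's theorem we can suppose that $H_k$ converges to an injective map $H=y+O(y^2)$.

Evaluate $\kappa_k\circ\varphi_{1,x_k}-\kappa_k=(\varphi_{2,x_k}-Id)\circ\kappa_k$ at $r_ky$, where $0<|y|<1$, and divide by $\lambda_kr_k^{\nu+1}$. Writing $y_k=\kappa_k(r_ky)$, we obtain
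\begin{equation}\label{equ:lim}
\lambda_k^\nu\,V_2(x_k,y_k)\,Q_k(y_k)\longrightarrow2\pi i\,\frac{y^{\nu+1}H'(y)}{H(y)^{\nu+1}}\neq0 .
\end{equation}
Since $V_2$ and $Q_k$ are bounded, $|\lambda_k|$ is bounded below. Therefore $\kappa_k(B(0,r_k/2))$ contains a disc centered at $\kappa_k(p_0)$ whose radius is a fixed multiple of $r_k$. For large $k$ this disc contains all the roots of $P_2(x_k,\cdot)$. These are then images of fixed points of $\varphi_{1,x_k}$. So $Q_k=1$ and $\nu(\varphi_2)=\nu$.

As $|V_2|$ is bounded below, (\ref{equ:lim}) now shows that $\lambda_k$ is bounded. We can suppose $\lambda_k\to\omega$. Then $\kappa_k(r_ky)/r_k\to\omega H$ and $V_2(x_k,y_k)\to2\pi i$. We get $\omega^\nu H^{\nu+1}=y^{\nu+1}H'$. Thus $\omega^\nu=1$ and $H^{-\nu}-y^{-\nu}$ is a constant $-\nu c_*$, that is, $H=\exp(c_*X)$. Finally $\nu|c_*|\leq1$ because $H^\nu$ has no pole in $B(0,1)$.
\end{proof}

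\begin{pro}\label{pro:com}
Let $(N_j,\tau_j)$ be a presentation of $\varphi_j$ of level $M$ for $j\in\{1,2\}$. Every admissible sequence has a subsequence along which
\[ N_{1,x_k}=T_{c_k}S_\omega N_{2,x_k}\qquad\text{and}\qquad\limsup\ \nu Mr_k^\nu|c_k|\leq1 \]
for some $c_k\in\C$. Here $\omega$ is given by lemma \ref{lem:lim}.
\end{pro}
\begin{proof}
Take the subsequence of lemma \ref{lem:lim}. By conjugating $\varphi_2$ and its presentation with the rotation $y\mapsto\omega y$ we can suppose $\omega=1$. Fix a small $t>0$ and let $L=L(k)=\lceil(tr_k)^{-\nu}\rceil$. Then $\kappa_k^{[L]}\to\exp(t^\nu c_*X)$ uniformly in $B(0,3)$, and $\xi_k=\|x_k\|+L^{1/\nu}\rho(x_k)$ tends to $0$.

Let $k$ be large. By lemma \ref{lem:del} and proposition \ref{pro:sus}, for every integer $L'\in[M,L]$ the map $\varphi_{j,x_k}$ has an $(L',a_2,\eta(L'))$-model $(N_j^{L'},\tau_j^{L'})$, where
\[ \eta(L')=C\delta_0(M/L')^{1/\nu}+C'\xi_k \]
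and $C'$ does not depend on $k$ or $L'$. For $L'=M$ we use the given presentations.

We start at level $L$, where $\eta(L)\to0$. The map $(\tau_2^L)^{-1}\circ\kappa_k^{[L]}\circ\tau_1^L$ conjugates $\hol N_1^L$ to $\hol N_2^L$. Since $t$ is small, it is defined on $B(0,e^{a_2/2})$ and converges uniformly there to $\exp(t^\nu c_*X)$. Proposition \ref{pro:rig} gives $N_1^L=T_cN_2^L$ with $c=-t^\nu c_*+o(1)$. In particular
\[ \nu r_k^\nu L|c|\longrightarrow\nu|c_*|\leq1 . \]

Now let $L_0=L$ and $L_{d+1}=\max(M,\lceil e^{-\nu a_2/4}L_d\rceil)$, stopping when $M$ is reached. As $M\geq1/\delta_0$ is large, the sequence decreases geometrically until its last step. So there are $O(\ln L)$ steps and $\sum L_d=O(L)$. We apply lemma \ref{lem:lev} at each step. We obtain $N_{1,x_k}=T_{c_k}N_{2,x_k}$ with
\[ |Mc_k-Lc|\leq C\sum_d\eta(L_{d+1})L_d=O(L^{1-1/\nu}\ln L)+O(\xi_kL)=o(r_k^{-\nu}). \qedhere \]
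\end{proof}

\section{Applications}\label{sec:app}
\subsection{Comparing two normal families}
In this subsection $\varphi_1$ and $\varphi_2$ are normalized and have presentations $(N_j,\tau_j)$ of the same level $M$, defined for $x$ in a ball $W$.

\begin{lem}\label{lem:tra}
Let $\omega^\nu=1$.
\begin{enumerate}
\item If $N_{1,x}=T_{c(x)}S_\omega N_{2,x}$ with $c\in\C\{x\}$, then $\varphi_1\sim\varphi_2$ by a conjugation $\sigma$ with $\sigma_0'(0)=\omega$.
\item Suppose that $N_{1,x_k}=T_{c_k}S_\omega N_{2,x_k}$, where $0\neq x_k\to0$, $|c_k|\to\infty$ and $c_k=O(|\ln\|x_k\||)$. Then $\liminf\nu MR(x_k)^\nu|c_k|\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
We can suppose $\omega=1$. If $N_{2,x}=T_{-c}N_{1,x}$ then by (\ref{equ:strip}) the series $N_{1,x}$ converges, with a uniform bound, on $D(a_0/2,I)$, where $I$ has endpoints $0$ and $-\re c$. The transport $\Phi=\Phi_{N_{1,x}}^{0,-c}$ satisfies $\Phi\circ\hol N_{1,x}=\hol N_{2,x}\circ\Phi$ at every initial point whose solution extends over the parallelogram spanned by $-c$ and $2\pi i/M$. So $\tau_{2,x}\circ\Phi\circ\tau_{1,x}^{-1}$ conjugates $\varphi_{1,x}^{[M]}$ to $\varphi_{2,x}^{[M]}$.

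In case (1), $y\equiv0$ is a solution for $x=0$. Hence $\Phi$ is holomorphic near $(x,y)=(0,0)$. It is tangent to the identity for $x=0$, and (1) follows.

In case (2) we have $N_{1,x}=y^{\nu+1}+O(\|x\|+|y|^{\nu+2})$ uniformly for $|y|\leq1$ and $\re s\in I$. In the variables $\tilde y=|c_k|^{1/\nu}y$ and $\tilde s=s/|c_k|$ the equation becomes $d\tilde y/d\tilde s=\tilde y^{\nu+1}+o(1)$, uniformly for bounded $\tilde y$. The sides of the parallelogram have lengths $1$ and $o(1)$. Fix $t<1$. The flow of $X$ is defined on $\{\nu|\tilde y|^\nu\leq t\}$ for all times of modulus less than $1/t$. So for large $k$ the map $\Phi$ is an injective conjugation on $\{\nu|c_k||y|^\nu<t\}$, with values $O(|c_k|^{-1/\nu})$. Since $\tau_{j,x}=y+O(\|x\|+|y|^2)$, we obtain $\liminf\nu MR(x_k)^\nu|c_k|\geq t$.
\end{proof}

Let $E_\omega$ be the set of $x\in W$ such that $N_{1,x}=T_cS_\omega N_{2,x}$ for some $c\in\C$. We denote by $A^1_{m,l}(x)$ and $A^2_{m,l}(x)$ the coefficients of $N_{1,x}$ and $S_\omega N_{2,x}$. Their moduli do not depend on $\omega$.

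\begin{lem}\label{lem:alg}
Suppose that $E_\omega$ is thick and $N_1\neq S_\omega N_2$. Then there exist a positive $q\in M\Z$, a holomorphic function $f\not\equiv0$ on $W$ and a meromorphic function $\Theta$ on $W$, with no zeros or poles outside $\{f=0\}$, such that:
\begin{enumerate}
\item $A^1_{m,l}=\Theta^{l/q}A^2_{m,l}$ if $q$ divides $l$, and $A^1_{m,l}\equiv A^2_{m,l}\equiv0$ otherwise.
\item If $f(x)\neq0$ and $N_{1,x}=T_cS_{\omega'}N_{2,x}$ for some $\omega'$, then $q\re c=\ln|\Theta(x)|$.
\end{enumerate}
In particular, if $\Theta$ is a unit of $\C\{x\}$ then lemma \ref{lem:tra}(1) applies with $c=q^{-1}\ln\Theta$.
\end{lem}
\begin{proof}
For $x\in E_\omega$ there is $c(x)$ such that $A^1_{m,l}(x)=e^{lc(x)}A^2_{m,l}(x)$ for all $(m,l)$. By thickness $A^1_{m,0}\equiv A^2_{m,0}$, and $A^1_{m,l}\equiv0$ is equivalent to $A^2_{m,l}\equiv0$. Let $J$ be the set of pairs $(m,l)$ with $l\neq0$ and $A^1_{m,l}\not\equiv0$. It is not empty because $N_1\neq S_\omega N_2$. Let $q$ be the greatest common divisor of the corresponding $l$. Write it as a finite sum $q=\sum t_dl_d$ with $t_d\in\Z$ and $(m_d,l_d)\in J$. We define
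\[ \Theta=\prod_d\big(A^1_{m_d,l_d}/A^2_{m_d,l_d}\big)^{t_d},\qquad f=\prod_dA^1_{m_d,l_d}A^2_{m_d,l_d}. \]
We have $\Theta=e^{qc}$ on the thick set $E_\omega\setminus\{f=0\}$. The identities in (1) hold on this set and hence on $W$. Property (2) follows by taking moduli in the definition of $\Theta$.
\end{proof}

\begin{teo}\label{teo:equ}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\varphi_1\sim\varphi_2$.
\item[(ii)] Condition (\ref{equ:arc}) holds.
\item[(iii)] $N_{1,x}=T_{c(x)}S_\omega N_{2,x}$ for some $c\in\C\{x\}$ and some $\omega$ with $\omega^\nu=1$.
\end{itemize}
\end{teo}
\begin{proof}
Condition (i) implies that $R$ is bounded below, and so (ii). Lemma \ref{lem:tra} shows that (iii) implies (i).

Suppose (ii) and let $\gamma$ be an arc. By restricting conjugations to smaller discs we find $r_k$-conjugations at points $x_k=\gamma(z_k)$ such that $z_k\to0$, $r_k\to0$ and $r_k^\nu|\ln|z_k||\to\infty$. This sequence is admissible, since $\rho(x_k)$ is bounded by a positive power of $|z_k|$. By proposition \ref{pro:com} we have, along a subsequence and for some $\omega'$,
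\begin{equation}\label{equ:sub}
N_{1,x_k}=T_{c_k}S_{\omega'}N_{2,x_k},\qquad c_k=o(|\ln|z_k||).
\end{equation}
In particular the union of the sets $E_{\omega'}$ accumulates at $0$ along every line through $0$, so it is thick. As $\C\{x\}$ is a domain, one of them, say $E_\omega$, is thick. We can suppose $N_1\neq S_\omega N_2$. It remains to show that the function $\Theta$ of lemma \ref{lem:alg} is a unit.

By (\ref{equ:sub}) and lemma \ref{lem:alg}(2), $\Theta\circ\gamma$ has order $0$ for every arc $\gamma$ with $f\circ\gamma\not\equiv0$. Write $\Theta=\Theta_1/\Theta_2$ with coprime $\Theta_1,\Theta_2\in\C\{x\}$, and suppose that $\Theta_1(0)=0$. There is a holomorphic germ $\gamma_0:(\C,0)\to(\C^n,0)$ with $\Theta_1\circ\gamma_0\equiv0$ and $\Theta_2\circ\gamma_0\not\equiv0$. Indeed, we take $\gamma_0\equiv0$ if $\Theta_2(0)\neq0$, and otherwise we apply the curve selection lemma to $\{\Theta_1=0\}\setminus\{\Theta_2=0\}$. Let $d$ be an integer greater than the order of $\Theta_2\circ\gamma_0$, and let $\gamma(z)=\gamma_0(z)+z^d\upsilon$. For generic $\upsilon\in\C^n$ this is an arc with $f\circ\gamma\not\equiv0$. The order of $\Theta_1\circ\gamma$ is at least $d$ and that of $\Theta_2\circ\gamma$ is less than $d$. This is a contradiction. Thus $\Theta_1(0)\neq0$, and in the same way $\Theta_2(0)\neq0$.
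\end{proof}

The equivalence of (i) and (iii) is theorem \ref{teo:nf}(2).

\subsection{The radius of conjugation}
\begin{proof}[Proof of the Main Theorem]
We normalize $\varphi_1$ and $\varphi_2$. The limit in (b) becomes $\ell/\nu$.

(A) The condition is clearly necessary. If it holds then there is an admissible sequence, as in the previous proof. So $\nu(\varphi_1)=\nu(\varphi_2)$ by lemma \ref{lem:lim}. We choose presentations of the same level and apply theorem \ref{teo:equ}.

(B) The three cases exclude each other. Suppose that (c) fails. Then there are $x_k\to0$, $x_k\neq0$, with $R(x_k)>k\rho(x_k)$. The radii $r_k=\min(R(x_k)/2,\sqrt{\rho(x_k)}+1/k)$ give an admissible sequence. Hence $\nu(\varphi_2)=\nu$ and we can choose presentations of the same level $M$. By proposition \ref{pro:com} some $E_\omega$ accumulates at $0$, so it is thick. If $N_1=S_\omega N_2$, or if the function $\Theta$ of lemma \ref{lem:alg} is a unit, we are in case (a).

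Otherwise $\Theta$ has order $p\neq0$ at the origin. Put $\ell=q/(M|p|)$. For small $x\neq0$ choose $c(x)$ with bounded imaginary part and $e^{qc(x)}=\Theta(x)$. Then $N_{1,x}=T_{c(x)}S_\omega N_{2,x}$ and $M|c(x)|/|\ln|x||\to1/\ell$. Lemma \ref{lem:tra}(2) gives
\[ \liminf_{x\to0}\ \nu R(x)^\nu|\ln|x||\geq\ell . \]
Suppose that the upper limit exceeds some $\ell'>\ell$. Then there is an admissible sequence with $\nu r_k^\nu|\ln|x_k||=\ell'$. Proposition \ref{pro:com} provides numbers $c_k$ with $\limsup M|c_k|/|\ln|x_k||\leq1/\ell'$. But lemma \ref{lem:alg}(2) gives $M|\re c_k|/|\ln|x_k||\to1/\ell$. This contradiction shows that we are in case (b).
\end{proof}

\begin{rem}\label{rem:fix}
The conjugations in \cite{R08,R10} are required to be the identity on a common set of fixed points. Our proof respects this requirement. Let $n=1$, suppose that we are in case (a), and let $\kappa_k$ be an admissible sequence that is the identity on the fixed points. The proof of (B) yields a conjugation $\sigma$ with $\sigma_0'(0)=\lim\kappa_k'(0)$ along a subsequence. If the generic fiber has one fixed point, $\sigma$ fixes it. Otherwise that limit is $1$, in the original coordinates, by lemma \ref{lem:lim}. A map of a disc whose derivative is close to $1$ has no cycles of length between $2$ and $\nu+1$, since the successive differences along a cycle are almost equal and add up to zero. So $\sigma_x$ fixes every fixed point.
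\end{rem}

\begin{proof}[Proof of theorem \ref{teo:thick}]
Let $E$ be the thick set; we can suppose $0\notin E$. As before we obtain presentations of the same level. By proposition \ref{pro:com}, every sequence in $E$ tending to $0$ has a subsequence along which $N_{1,x_k}=T_{c_k}S_{\omega'}N_{2,x_k}$ with $c_k=o(|\ln\|x_k\||)$. So the sets $E_{\omega'}$ cover $E$ near $0$, and some $E_\omega$ is thick. We can suppose $N_1\neq S_\omega N_2$. The equation $N_{1,0}$ is not autonomous, by the hypothesis on $\varphi_{1,0}$. Hence $A^1_{m,l}(0)\neq0$ for some $(m,l)$ with $l\neq0$. Along a subsequence as above $|A^2_{m,l}(x_k)|=\|x_k\|^{o(1)}$, which forces $A^2_{m,l}(0)\neq0$. By lemma \ref{lem:alg}(1) the function $\Theta$ is a unit.
\end{proof}

\subsection{Resonant diffeomorphisms}
\begin{cor}\label{cor:res}
Let $\varphi_1,\varphi_2\in\diff{p}{n+1}$ and suppose that their $d$-th iterates $\psi_1,\psi_2$ belong to $\diff{p1}{n+1}$. Let $\nu=\nu(\psi_1)$ and choose $\epsilon$ as in section \ref{sec:not} for $\psi_1,\psi_2$. Then $\varphi_1\sim\varphi_2$ if and only if the function $R$ of the pair $\varphi_1,\varphi_2$ satisfies (\ref{equ:arc}).
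\end{cor}
\begin{proof}
Only the sufficiency needs a proof. Along an arc take $r_k$-conjugations $\kappa_k$ at $x_k=\gamma(z_k)$ with $r_k\to0$ and $r_k^\nu|\ln|z_k||\to\infty$. We have $|\varphi_{1,x}(y)|\leq|y|+O(\|x\|+|y|^2)$. So $\kappa_k$ restricts to an $r_k/2$-conjugation for $\psi_1,\psi_2$, and the Main Theorem gives $\psi_1\sim\psi_2$. Moreover $\kappa_k$ sends a fixed point of $\varphi_{1,x_k}$ to one of $\varphi_{2,x_k}$ with the same multiplier. In the limit, $\varphi_{1,0}'(0)=\varphi_{2,0}'(0)$.

We can therefore suppose $\psi_1=\psi_2=\psi$, and we finish as in \cite[section 5]{R08}. The germ $\zeta=\varphi_2\circ\varphi_1^{-1}$ is unipotent and commutes with $\psi$. Hence the formal infinitesimal generators $\log\zeta=\hat f_1\partial/\partial y$ and $\log\psi=\hat f_0\partial/\partial y$ commute, that is, $\partial_y(\hat f_1/\hat f_0)=0$. Since $\hat f_0(0,y)\not\equiv0$, we get $\log\zeta=\hat c(x)\log\psi$ with $\hat c\in\C[[x]]$. The map $\varphi_1$ preserves $x$ and $\log\psi$, so it commutes with $\zeta$. Taking $d$-th iterates in $\varphi_2=\zeta\circ\varphi_1$ gives $d\log\zeta=0$. Thus $\varphi_1=\varphi_2$.
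\end{proof}

\section{Optimality of the results}\label{sec:opt}
\begin{pro}
Let $\nu\geq1$.
\begin{enumerate}
\item Every rational $\ell>0$ occurs in case (b) of the Main Theorem.
\item For $n=2$ there are $\varphi_1\not\sim\varphi_2$ whose restrictions to every line through $0$ are conjugated, and such that $R$ is bounded below on a thick set.
\end{enumerate}
\end{pro}
Thus lines do not suffice in (\ref{equ:arc}), and the hypothesis on $\varphi_{1,0}$ is needed in theorem \ref{teo:thick}.
\begin{proof}
Let $q$ be a positive multiple of $M\geq1/\delta_0$, and let $f_1,f_2\in\C\{x\}$ vanish at $0$. Consider the unfoldings presented by the normal families $N_{j,x}=y^{\nu+1}+f_j(x)y^qe^{qs}$. By theorem \ref{teo:equ} they are conjugated if and only if $f_1$ is the product of $f_2$ by a unit.

For (1) take $f_1=x^{p+1}$ and $f_2=x$ with $p\geq1$. Then $\Theta=x^p$ and $\ell=q/(Mp)$, which is an arbitrary positive rational.

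For (2) take $f_1=x_2-x_1^2$ and $f_2=x_2-2x_1^2$. Their quotient is not a unit, but its restriction to every line through $0$ is one. It also becomes a unit after the substitution $(x_1,x_2)\mapsto(x_1x_2,x_2)$. So $R$ is bounded below on the image by this substitution of a neighborhood of $0$, which is thick.
\end{proof}

\begin{pro}
There is a pair in case (c) with $\rho(x)=|x|$ and $R(x)/\rho(x)\to1$.
\end{pro}
\begin{proof}
Let $\varphi_j=\exp(Y_j\,\partial/\partial y)$, where $Y_j=(y^2-x^2)(1+jy)$ for $j\in\{1,2\}$. The multipliers of $\varphi_{j,x}$ at its fixed points $\pm x$ are $e^{\pm2x+2jx^2}$. These four numbers are distinct for small $x\neq0$, so $R(x)\leq|x|$.

On $B(0,|x|)$ let $\psi_j(y)=\int_0^ydy/Y_j$. When $x\to0$, both functions $x\psi_j(xw)$ converge locally uniformly in $B(0,1)$ to the injective function $\int_0^wdw/(w^2-1)$. Hence, for every $t<1$ and every small $x\neq0$, the map $\psi_2^{-1}\circ\psi_1$ is defined and injective on $B(0,t|x|)$. It conjugates the two vector fields, whose time one trajectories in this disc have length $O(|x|^2)$. So $\liminf R(x)/|x|\geq1$.
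\end{proof}

\end{document}
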